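# The Round Complexity of Local Differentially Private Core Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henzinger, Sricharan and Zhu gave a locally private mechanism for exact core decomposition with $n$ rounds and additive error $O(\log^2 n)$, and proved that a single round forces error $\Omega(\sqrt n)$. The error was later reduced to the optimal $O(\log n)$, still with $O(n)$ rounds. We determine the whole trade-off between these extremes, up to logarithmic factors: for constant $\epsilon$ and every $1\le r\le n$, the optimal error of an $r$-round $\epsilon$-edge differentially private mechanism is $\widetilde\Theta(\sqrt{n/r})$. We also prove that approximation ratio 2 is a sharp threshold. With polylogarithmic additive error, every constant ratio below 2 requires $\widetilde\Omega(n)$ rounds, while $O(\log^2 n)$ rounds are known to suffice for every constant ratio above 2. Finally, we show that persistent user memory gives no advantage in this model.

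## 1 Introduction

The core decomposition of a graph measures how deeply each vertex lies inside its dense parts. In the *local* model of edge differential privacy, each vertex knows its own edges and communicates with an untrusted server over several rounds. The entire transcript must be differentially private. The two main costs are the error of the estimates and the number of rounds.

Dhulipala et al. [DLR+22] introduced this problem and gave a $(2+\eta)$-approximation with polylogarithmic additive error and round complexity. Henzinger, Sricharan and Zhu [HSZ24] gave an *exact* mechanism, meaning one whose error is purely additive. It has $n$ rounds and error $O(\epsilon^{-1}\log^2 n)$, and its users need no memory between rounds. They also proved lower bounds of $\Omega(\log n)$ for any number of rounds and $\Omega(\sqrt n)$ for one round. The best known mechanisms [DLL23, DHL+25] use memory and attain the optimal error $O(\epsilon^{-1}\log n)$. They take $O(n)$ rounds in the exact case and $O(\log^2 n)$ rounds for ratio $2+\eta$.

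To our knowledge, no earlier result rules out an exact mechanism with two rounds and logarithmic error. This raises the following question.

> *How many rounds does locally private core decomposition need in order to reach a given accuracy?*

### 1.1 Our contributions

**Lower bounds.** Both bounds hold for every constant $\epsilon>0$, with no restriction on message length, computation or memory.

- *Exact core decomposition* (Theorem 4.1). An $r$-round mechanism has error $\widetilde\Omega(\sqrt{n/r})$, even for one fixed vertex. The linear round complexity in [HSZ24, DHL+25] is therefore necessary up to logarithmic factors.
- *Ratios below 2* (Theorem 4.2). A $(2-\eta)$-approximation with additive error $\alpha$ needs $\widetilde\Omega(n(\eta/\alpha)^9)$ rounds.

**Upper bounds.**

- *Every number of rounds* (Theorem 3.1). We give a memoryless $r$-round exact mechanism that matches Theorem 4.1 up to logarithmic factors. It reaches the optimal error $O(\epsilon^{-1}\log n)$ with $\lceil \epsilon n/\log n\rceil$ rounds.
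- *Memory does not help* (Lemma 3.5). Every local mechanism has a memoryless version with the same transcript distribution. So the separation asked for in [HSZ24] does not exist.

| Ratio | Additive error | Rounds | Source |
|---|---|---|---|
| 1 | $O(\log^2 n)$, memoryless | $n$ | [HSZ24] |
| 1 | $O(\log n)$ | $O(n)$ | [DHL+25] |
| 1 | $O(\log n+\sqrt{(n/r)\log n})$, memoryless | $r$ | Theorem 3.1 |
| 1 | $\Omega(\sqrt n)$ | 1 | [HSZ24] |
| 1 | $\Omega(\sqrt{n/r}\,/\log^{3+O(\epsilon)}n)$ | $r$ | Theorem 4.1 |
| $2+\eta$ | $O(\log n)$ | $O(\log^2 n)$ | [DHL+25] |
| $2-\eta$ | $\mathrm{polylog}(n)$ | $\widetilde\Omega(n)$ | Theorem 4.2 |

*Table 1. Bounds in the local model for constant $\epsilon$ and $\eta$.*

Our lower bounds concern pure differential privacy. We do not determine the exact logarithmic factors or the dependence on a vanishing $\epsilon$. We also do not claim that the exponent 9 is optimal.

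### 1.2 Technical overview

**Lower bounds.** The hard graph is a chain of $r+1$ stages. The private edges of a stage encode the next key in such a way that peeling recovers it from the previous key. A private mechanism that lacks the previous key learns little about the next one. We show that knowledge of the keys then advances by at most one stage per round.

To get the tight bound, a stage must tolerate error $\alpha$ while using only $\widetilde O(\alpha^2)$ vertices. Our main construction is a gadget of this size that stores about $\alpha^4$ bits. Peeling can read any one of them with a coreness gap exceeding $2\alpha$. The gadget stores several bits per private edge, so a private transcript reveals only a small fraction of its contents.

For ratios below 2 we use a sparse gadget in which each vertex has coreness either at least $2\theta$ or at most $\theta+1$. There the next key is masked by a pad with limited independence.

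**Upper bound.** Peeling takes fewer than $2n$ steps, and the server simulates about $2n/r$ of them per round. Within a round, it tracks degree changes by randomized response. Between rounds, threshold tests refresh its estimates for the vertices that are close to deletion.

**Related work.** The simulation of monotone circuits by peeling, and the special role of the factor 2, go back to the P-completeness results of Anderson and Mayr [AM84]. Our server is computationally unbounded, so the hardness has to come from privacy. Our chain is a form of pointer chasing [NW93]. Pointer chasing has been used for local privacy with tabular data [JMNR19, JMR20] and for streaming lower bounds for cores [AGL+24]. See [BCF+26] for non-private distributed lower bounds.

The interactive lower bounds for edge-private subgraph counting [ELRS23, CP26] hold regardless of the number of rounds. Analyzing the posterior of an input given a private transcript follows [MMP+10]. Our use of McDiarmid's inequality follows the max-information bounds of [DFH+15]. Combining table entries at secret positions is an idea from bounded-storage cryptography [Mau92].

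## 2 Preliminaries

**Core decomposition.** Graphs are simple and have a public vertex set $V$ of size $n$. We write $N_v$ for the set of neighbors of $v$. The *coreness* $k(v)$ is the largest $k$ such that $v$ belongs to a subgraph of minimum degree at least $k$. Estimates $\tilde k$ are *$\gamma$-approximate with additive error $\alpha$* if $k(v)-\alpha\le\tilde k(v)\le\gamma k(v)+\alpha$ for all $v$. "With high probability" means with probability at least $1-n^{-c}$, for any desired constant $c$.

**Local differential privacy.** We use the model of [HSZ24, Appendix A]. In each round all users send a message, after which the server broadcasts a message or produces the output. The message of $v$ may depend on $N_v$, the earlier transcript, its own coins and its memory. Messages come from a countable set. A mechanism is *memoryless* if each user $v$ retains only $(v,N_v)$ between rounds. It is *$\epsilon$-edge differentially private* if changing one edge changes the probability of every transcript by a factor of at most $e^\epsilon$.

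Let $\pi$ be a transcript of the first $t$ rounds. Let $f_v(\pi,N)$ be the probability that $v$, holding $N$ and being shown the other parties' messages from $\pi$, sends its own messages in $\pi$. Since the parties have independent coins,
$$\Pr_G[\pi]=c(\pi)\prod_{v\in V}f_v(\pi,N_v),\tag{1}$$
where $c(\pi)$ accounts for the server. Group privacy and (1) give the following.

**Observation 2.1.** *Let $F$ be a variable set of edges inside $U\subseteq V$, and fix all other edges incident to $U$. Put $f_U(\pi,F)=\prod_{v\in U}f_v(\pi,N_v)$. If the mechanism is $\epsilon$-edge differentially private and $\pi$ can occur on some graph, then*
$$0<f_U(\pi,F)\le e^{\epsilon|F\triangle F'|}f_U(\pi,F')\quad\text{for all }F,F'.$$

**Standard mechanisms.** For $\epsilon'\le1$, *randomized response* is an $\epsilon'$-differentially private, unbiased estimate of a bit, of magnitude $O(1/\epsilon')$.

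A *threshold test* with threshold $T$ draws $\tilde T=T+\mathsf{Lap}(2/\epsilon')$ once. On each query $s$ of sensitivity 1, it reports whether $s+\mathsf{Lap}(4/\epsilon')\le\tilde T$. At the first positive report it *fires* and stops. It is $\epsilon'$-differentially private for adaptive queries [DR14, Theorem 3.23].

## 3 Core decomposition via simulated peeling

**Theorem 3.1.** *For every $0<\epsilon\le1$ and $1\le r\le n$, there is a memoryless local $\epsilon$-edge differentially private mechanism with at most $r$ rounds such that, with high probability, every vertex $v$ satisfies*
$$|\tilde k(v)-k(v)|=O\left(\frac{\log n}{\epsilon}+\min\left\{\frac nr,\ \frac1\epsilon\sqrt{\frac{n\log n}{r}}\right\}\right).$$

For a sufficiently large constant $C$, set
$$w=\lceil 2n/r\rceil,\qquad h=C\left(\frac{\ln n}{\epsilon}+\sqrt{\frac{w\ln n}{\epsilon}}\right),\qquad J=\lceil w/h\rceil+1.$$
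The server keeps a set $A$ of surviving vertices and a level $d$. Initially $A=V$ and $d=0$. The *slack* of $v\in A$ is $s(v)=|N_v\cap A|-d$. Each step deletes one vertex or increments $d$, so it lowers each slack by 0 or 1. We first describe a version with memory.

**User algorithm.** User $v$ keeps $J+1$ threshold tests. For $0\le j\le J$, test $j$ has threshold $jh$ and privacy parameter $\epsilon/(4(J+1))$.

1. In round 1, for each $u\ne v$, send a randomized response $Y_{vu}$ for the bit $\mathbf 1[u\in N_v]$, with parameter $\epsilon/4$.
2. In every round in which $v\in A$, submit $s(v)$ to all tests that have not fired, and send the outcomes.

**Server algorithm.** After receiving the messages of a round, let $j(v)$ be the least index of a test of $v$ that has fired so far, or $\infty$ if there is none. Set $d_0=d$ and $D=\emptyset$. Perform the following step $w$ times, stopping if $A$ becomes empty. Then broadcast $(A,d)$.

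1. For each $v\in A$, let $e(v)$ be the point of $[0,w]$ nearest to $\sum_{u\in D}Y_{vu}$. *Mark* $v$ if $j(v)h-(d-d_0)-e(v)\le0$, or if $d=n-1$. Marks are permanent.
2. If $A$ contains a marked vertex, move the first such vertex $u$ from $A$ to $D$ and set $\tilde k(u)=d$. Otherwise increment $d$.

There are at most $2n-1\le rw$ steps in total, so $r$ rounds suffice.

### 3.1 Privacy

**Lemma 3.2.** *The transcript is $\epsilon$-edge differentially private.*

*Proof.* Fixing $\pi$ fixes every pair $(A,d)$, and hence every query. By composition, changing one element of $N_v$ changes $f_v(\pi,N_v)$ by a factor of at most $e^{\epsilon/4}e^{\epsilon/4}$. An edge affects two factors in (1). ∎

### 3.2 Accuracy

Let $\xi=\min\{w,\,C\epsilon^{-1}\sqrt{w\ln n}\}$ and $\alpha=2h+\xi$. This $\alpha$ is within the bound of Theorem 3.1, since $\sqrt{w\ln n/\epsilon}$ is at most both $w+\epsilon^{-1}\ln n$ and $\epsilon^{-1}\sqrt{w\ln n}$.

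**Lemma 3.3.** *With high probability, after part 1 of every step, each marked $v\in A$ has $s(v)\le\alpha$ and each unmarked $v\in A$ has $s(v)\ge-\alpha$.*

*Proof.* The tests use polynomially many Laplace variables. With high probability, each has magnitude $O((w/h+3)\epsilon^{-1}\ln n)$, which is at most $h/2$ for large $C$. Let $s_0(v)$ be the slack at the start of the current round. Since slacks never increase,

- if $j(v)<\infty$, then $s_0(v)\le(j(v)+1)h$;
- if $1\le j(v)<\infty$, then $s_0(v)\ge(j(v)-2)h$;
- if $j(v)=\infty$, then $s_0(v)\ge(J-1)h\ge w$.

The server does not use $Y_{vu}$ until it has deleted $u$. We may therefore expose all the Laplace variables first, and expose $(Y_{vu})_v$ at the moment $u$ is deleted. For fixed $v$, the errors $Y_{vu}-\mathbf 1[u\in N_v]$ then form martingale differences of magnitude $O(1/\epsilon)$. Each round has at most $w$ of them. By Azuma's inequality and a union bound, with high probability
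$$\bigl|e(v)-|N_v\cap D|\bigr|\le\xi\quad\text{for all }v\in A\text{ at all steps.}$$

Now use $s(v)=s_0(v)-(d-d_0)-|N_v\cap D|$. A vertex has slack at most $h+\xi$ when it is marked, and so also afterwards. An unmarked vertex cannot have $j(v)=0$. Its slack is at least $-2h-\xi$ if $j(v)$ is finite, and at least 0 otherwise. ∎

**Lemma 3.4.** *On the event of Lemma 3.3, every $v$ satisfies $k(v)-\alpha\le\tilde k(v)\le k(v)+\alpha+1$. Moreover, $\{u:\tilde k(u)\ge\tilde k(v)\}$ induces a subgraph of minimum degree at least $\tilde k(v)-\alpha-1$.*

*Proof.* If $\tilde k(v)\ge1$, consider the step that raised $d$ to $\tilde k(v)$. At that step $A$ was the stated set and had no marked vertex. This gives the degree bound, and hence the upper bound on $\tilde k(v)$. Both are trivial if $\tilde k(v)=0$.

Next take a subgraph that contains $v$ and has minimum degree $k(v)$. Its first deleted vertex $u$ had slack at least $k(v)-\tilde k(u)$ when it was deleted. Thus $\tilde k(v)\ge\tilde k(u)\ge k(v)-\alpha$. ∎

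### 3.3 Memoryless modification

A user can resample its hidden state instead of storing it. Posterior resampling also appears in [JMNR19].

**Lemma 3.5.** *Every local mechanism has a memoryless version with the same transcript distribution on every graph.*

*Proof.* Given the transcript $\pi$ so far, let $v$ send the message $\mu$ with probability $f_v((\pi,\mu),N_v)/f_v(\pi,N_v)$. These probabilities sum to 1 and depend only on $v$, $N_v$ and $\pi$. Their product over all rounds telescopes to the original factor in (1). ∎

The simulation need not be computationally efficient, which the model does not require. Lemmas 3.2–3.5 prove Theorem 3.1.

### 3.4 Further applications

The reduction of [HSZ24] from densest subgraph applies to our mechanism. The maximum density $\rho^*$ is at most $\max_vk(v)$. By Lemma 3.4, the vertices with the largest estimate induce a subgraph of density at least $\rho^*/2-\alpha-1/2$. So 2-approximate densest subgraph has the same upper bound as in Theorem 3.1.

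## 4 Lower bounds for core decomposition

Throughout this section, $\epsilon>0$ is a constant, $n$ is sufficiently large, and $\alpha\ge1$. We fix an $r$-round local $\epsilon$-edge differentially private mechanism $\mathcal M$ on $n$ vertices. Implied constant factors may depend on $\epsilon$.

**Theorem 4.1.** *Let $x$ be a fixed vertex. Suppose that, on every graph, $\mathcal M$ returns $\tilde k(x)$ with $|\tilde k(x)-k(x)|\le\alpha$ with probability at least $\frac12+\frac1n$. Then*
$$r\alpha^2=\Omega\bigl(n/\log^{6+O(\epsilon)}n\bigr).$$

**Theorem 4.2.** *Let $0<\eta\le1$. Suppose that, on every graph, the estimates of $\mathcal M$ are $(2-\eta)$-approximate with additive error $\alpha$ with probability at least $1/n$. Then*
$$r=\Omega\bigl(n(\eta/\alpha)^9/\log^5n\bigr).$$

### 4.1 Chains of keys

A *link* consists of a vertex set $U$ and distributions on edge sets $F$ inside $U$. There is one distribution $\mathcal D(p,p')$ for each pair of *keys* $p,p'\in\{\pm1\}^b$, and there is a *null* distribution $\mathcal D_0$. With all other edges at $U$ fixed, and with $\pi_t$ the transcript of the first $t$ rounds, define
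$$K^t=\frac{\mathbb E_{F\sim\mathcal D(p,p')}f_U(\pi_t,F)}{\mathbb E_{F\sim\mathcal D_0}f_U(\pi_t,F)}.$$
By (1), this is the likelihood ratio of $\pi_t$ between $\mathcal D(p,p')$ and $\mathcal D_0$.

In the *isolated experiment*, the rest of the graph is fixed, the keys are independent and uniform, and $F\sim\mathcal D(p,p')$. The link is *$(\Lambda,\delta)$-secure*, where $\Lambda\ge1$, if $\Pr[K^t>\Lambda]\le\delta$ in every isolated experiment and for every $t\le r$.

A *chain* consists of a fixed graph and $r+1$ vertex-disjoint copies of a link. The key $p_0$ is fixed, and $p_1,\dots,p_{r+1}$ are independent and uniform. Given the keys, copy $j$ independently receives edges $F_j\sim\mathcal D(p_{j-1},p_j)$.

**Lemma 4.3.** *Run $\mathcal M$ on a chain of $(\Lambda,\delta)$-secure links. Its output can be used to guess the first $i$ bits of $p_{r+1}$ with probability at most $\Lambda2^{-i}+r(r+1)\Lambda^2\delta$.*

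*Proof.* Write $K_j^t$ for the ratio of copy $j$, and set $K_{r+2}^t=1$. Note that $K_j^0=1$. For $1\le t<j\le r+1$, let
$$B_{j,t}=\{K_j^t>\Lambda,\ K_{j-1}^{t-1}\le\Lambda,\ K_{j+1}^{t-1}\le\Lambda\}.$$
This event is determined by the keys, the first $t-1$ rounds, and the round-$t$ messages of the users in copy $j$.

Consider the hybrid experiment in which $F_{j-1}$ and, if it exists, $F_{j+1}$ are drawn from $\mathcal D_0$. By (1), the likelihood ratio of the data just listed, between the chain and the hybrid, is $K_{j-1}^{t-1}K_{j+1}^{t-1}$. Here the round-$t$ messages of the other users have been summed out. Hence
$$\Pr[B_{j,t}]\le\Lambda^2\Pr_{\text{hybrid}}[K_j^t>\Lambda].$$
In the hybrid, all edges outside $F_j$ are independent of $(p_{j-1},p_j,F_j)$. Conditioning on those edges gives an isolated experiment, so $\Pr[B_{j,t}]\le\Lambda^2\delta$.

If no $B_{j,t}$ occurs, induction on $t$ shows that $K_j^t\le\Lambda$ for all $j>t$. In particular, $K_{r+1}^r\le\Lambda$.

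Finally, compare the chain with the experiment in which only $F_{r+1}$ is drawn from $\mathcal D_0$. There $p_{r+1}$ is independent of the output, so a guess is correct with probability $2^{-i}$. The likelihood ratio between the two experiments is $K_{r+1}^r$. In the chain, the probability that the guess is correct and $K_{r+1}^r\le\Lambda$ is therefore at most $\Lambda2^{-i}$. ∎

### 4.2 Exact core decomposition

**Robust circuits.** Fix an integer $\theta\ge3$. A *circuit* is a directed acyclic graph whose nodes are of two kinds, *cells* and *gates*. Its wires have positive integer weights, and wires leaving cells have weight 1. Each node $v$ has an integer threshold $t_v\ge0$. Its *input* is the total weight of the wires that enter it from nodes of value 1. Its value is 1 if the input is at least $t_v$, and 0 otherwise.

The *load* $\lambda_v$ is the number of cells that $v$ feeds, plus $\theta$ times the number of gates that it feeds. The circuit is *robust* if

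- every gate of value 0 has input at most $t_v-\theta$, and
- every cell of value 0 has input at most $t_v-\theta-\lambda_v$.

A cell has size 1. A gate has size $\theta+\lambda_v+w_v$, where $w_v$ is its largest outgoing weight (0 if it has none). The size of a circuit is the sum of the sizes of its nodes.

We represent a bit $z\in\{\pm1\}$ by two gates, with values $\mathbf 1[z=1]$ and $\mathbf 1[z=-1]$, so negation is free. Constants, ANDs and ORs are gates with incoming weights $\theta$ and thresholds in $\{0,\theta,2\theta\}$. An ordinary Boolean circuit can thus be made robust at a cost of $O(\theta)$ per operation.

The next two lemmas are proved in Appendix A.

**Lemma 4.4.** *A robust circuit whose size and thresholds are at most $n/4$ can be realized by an $n$-vertex graph in which, for some $k$, the vertices representing nodes of value 1 have coreness at least $k$, and those representing nodes of value 0 have coreness at most $k-\theta$. Each cell is one vertex and each wire between cells is one edge. Neither $k$ nor the rest of the graph depends on the wires between cells.*

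**Lemma 4.5 (Storage).** *There are a power of two $Q$ with $\log Q=O(\log\theta)$ and circuits $C_T$, one for each table $T\in\{\pm1\}^Q$, with the following properties.*

1. *Given the bits of any address $a\in[Q]$, the circuit $C_T$ is robust and outputs $T(a)$.*
2. *Its size and thresholds are $O(\theta^2\log^{3+O(\epsilon)}\theta)$.*
3. *Any two of the circuits differ only in wires between cells, and in at most $Q/(8\epsilon)$ of those.*

**The link.** Let $s=\lceil6\log_2n\rceil$ and $b=s\log_2Q$. View a key $p$ as $s$ addresses $a_1,\dots,a_s$. A *stage* contains $bs$ storage circuits with tables $T_{ij}$, and computes
$$\Phi(p)=\Bigl(\prod_{j=1}^sT_{ij}(a_j)\Bigr)_{i\in[b]}.$$
Its size is $O(\theta^2\log^{6+O(\epsilon)}n)$ when $\theta\le n$. The set $U$ consists of its cells, and $F$ consists of the table-dependent wires. Under $\mathcal D_0$ the tables are independent and uniform. The distribution $\mathcal D(p,p')$ is $\mathcal D_0$ conditioned on $\Phi(p)=p'$.

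**Lemma 4.6.** *This link is $(e^{1/n},\,nb2^{-s})$-secure.*

*Proof.* Under $\mathcal D_0$, the value $\Phi(p)$ is uniform for every $p$. So the isolated experiment amounts to drawing $p$ and the tables independently and uniformly, and setting $p'=\Phi(p)$. In particular, $p$ is independent of the transcript.

Fix $\pi_t$. Different tables occupy disjoint sets of vertices, so by (1) they remain independent given $\pi_t$. By Observation 2.1 and Lemma 4.5, each value of a table has posterior probability at most $e^{Q/8}2^{-Q}$. The posterior of a table therefore has relative entropy at most $Q/8$ from the uniform distribution.

Let $\mu_{ij}(a)$ be the posterior mean of $T_{ij}(a)$. Subadditivity of entropy and Pinsker's inequality give $\sum_a\mu_{ij}(a)^2/2\le Q/8$. Hence $\mathbb E_a|\mu_{ij}(a)|\le1/2$. By Bayes' rule,
$$K^t=2^b\Pr_{\mathcal D_0}[\Phi(p)=p'\mid\pi_t]=\prod_{i=1}^b\Bigl(1+p'_i\prod_{j=1}^s\mu_{ij}(a_j)\Bigr)\le\exp\Bigl(\sum_i\prod_j|\mu_{ij}(a_j)|\Bigr).$$
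The addresses are independent and uniform, so the exponent has expectation at most $b2^{-s}$. Markov's inequality completes the proof. ∎

*Proof of Theorem 4.1.* Let $\theta=\lfloor2\alpha\rfloor+1$. Connect $r+1$ stages in series, starting from a constant key $p_0$. If the claimed bound fails, with a sufficiently small implied constant, then the size and thresholds of this circuit are at most $n/4$. Lemma 4.4 turns it into a chain on $n$ vertices.

Label the vertices so that $x$ belongs to a gate representing the first bit of $p_{r+1}$. Since $\theta>2\alpha$, an estimate of $k(x)$ within $\alpha$ determines this bit. As $b,r+1\le n$, Lemmas 4.3 and 4.6 bound the success probability by
$$e^{1/n}/2+O(n^{-2})<\tfrac12+\tfrac1n,$$
a contradiction. ∎

### 4.3 Approximation ratios below 2

**Bands.** We now need a sparser realization of Boolean circuits. A *band* is a sequence of at least $2\theta$ vertices, in which two vertices are adjacent if their positions differ by at most $\theta$. The first $\theta$ and last $\theta$ vertices are its *ports*, and the others are *outlets*. Each outlet is used for at most one edge leaving the band, and each band has as many outlets as are needed.

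To *feed* an end of a band, join the $i$th port from that end to $\theta-i+1$ unused outlets, for each $i\in[\theta]$. Operations are realized as follows.

- The constant 1 is a clique of at least $2\theta+1$ vertices, all of them outlets. The constant 0 is a band that is not fed.
- An AND is a band fed by one input at its left end and by the other at its right end.
- An OR is a band fed by each of its two inputs at its left end, and by the constant 1 at its right end.

Each operation costs $O(\theta^2)$ vertices, including the outlets it uses. As before, a bit is represented by two complementary values.

**Lemma 4.7.** *Vertices representing the value 1 have coreness at least $2\theta$. Those representing the value 0 have coreness at most $\theta+1$.*

*Proof.* In a band of value 1, every vertex has at least $\theta$ neighbors of value 1 on each side, counting the feeding outlets. So the vertices of value 1 induce a subgraph of minimum degree at least $2\theta$.

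A band of value 0 has an end that receives no feeding edge from a vertex of value 1, and whose opposite end is fed at most once. Order its vertices starting from the former end, and order the bands topologically. In any subgraph, the first vertex of value 0 has no neighbor on its starting side, at most $\theta$ on the other side, and at most one outgoing edge. ∎

The proof applies equally when a single feed uses outlets of several bands that all have the same value.

**The link.** Let $q=2\lceil2\ln n\rceil$, $\kappa=\lceil\log_2n\rceil$ and $b=\theta q\kappa$. We choose an integer $W$ below, and assume that $\theta W\le n$. View a key $p$ as a polynomial of degree less than $\theta q$ over $\mathbb F_{2^\kappa}$. Taking one bit of its value at each of $\theta W$ distinct points gives a *pad* $\sigma\in\{\pm1\}^{\theta\times W}$. For uniform $p$, the pad bits are uniform and $\theta q$-wise independent. Each is a parity of key bits, so a stage can compute the pad with $O(b\theta W)$ operations.

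For each $i\in[b]$ and $c\in\{\pm1\}$, the stage has an output band whose right end is fed by the constant 1. The left ends are fed by private edges, as follows.

Let $y$ be a left port of this band that requires $h_y\le\theta$ edges. For every $(l,x,e)\in[\theta]\times[W]\times\{\pm1\}$, reserve for $y$ an outlet $o_y(l,x,e)$ of the band with value $\mathbf 1[\sigma_{l,x}=e]$. For each $l\le h_y$, join $y$ to $o_y(l,x_l,e_l)$, where the $x_l\in[W]$ are independent and uniform.

- Under $\mathcal D(p,p')$, set $e_l=z_y\sigma_{l,x_l}$, where $z_y=cp'_i$.
- Under $\mathcal D_0$, the $e_l$ are independent and uniform.

Different ports make independent choices. Under $\mathcal D(p,p')$, all outlets feeding the left end have value $\mathbf 1[p'_i=c]$, so the stage outputs $p'$.

There are $P=2b\theta$ such ports. Let $U_y$ consist of $y$ and its reserved outlets. These sets are disjoint, and $U$ is their union.

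**Lemma 4.8.** *For some $W=O(\theta^5\log^3n)$, this link is $(e^q,\,2rPe^{-4q})$-secure.*

*Proof.* Fix $\pi_t$ and $y$. Write $f(x,e)$ for the value of $f_{U_y}(\pi_t,\cdot)$ on the edges given by $(x_l,e_l)_{l\le h_y}$. For $\tau\in\{\pm1\}^{\theta\times W}$, define
$$g(\tau)=\frac{\mathbb E_xf\bigl(x,(\tau_{l,x_l})_l\bigr)}{\mathbb E_{x,e}f(x,e)},\qquad G_y^t=g(z_y\sigma).$$
Then $K^t=\prod_yG_y^t$ and $G_y^0=1$.

*One port.* Flipping $\tau_{l,x}$ affects only the terms with $x_l=x$. By Observation 2.1, each new term is at most $e^{2\epsilon}$ times each of the $W$ old terms obtained by varying $x_l$. So $g$ grows by a factor of at most $1+e^{2\epsilon}/W$.

Let $\tau$ be uniform, and put $Z=\ln g(\tau)$ and $\nu^2=e^{4\epsilon}\theta/W$. The exponential form of McDiarmid's inequality gives
$$\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le e^{\lambda^2\nu^2/8}\quad\text{for all real }\lambda.$$
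Since $\mathbb Eg(\tau)=1$, it follows that $-\nu^2/8\le\mathbb EZ\le0$. When $q\nu^2\le1$, Hölder's inequality yields
$$\|g-1\|_q\le\|Z\|_{2q}\,\|\max(1,e^Z)\|_{2q}=O(\nu\sqrt q).$$

Let $u=q/P=1/(2\theta^2\kappa)$. Choose $W=O(\theta q/u^2)=O(\theta^5\log^3n)$ so that $q\nu^2\le1$ and $\|g-1\|_q\le e^{-5}u$. The polynomial $(g-1)^q$ has degree at most $\theta q$. Its expectation is therefore unchanged when $\tau$ is replaced by $z_y\sigma$, for uniform keys. Whenever $G>1+u$, we have $G\le2((G-1)/u)^q$. Since $q$ is even, for every fixed transcript,
$$\mathbb E_{p,p'}\bigl[G_y^t\,\mathbf 1[G_y^t>1+u]\bigr]\le2e^{-5q}.\tag{2}$$

*All ports.* Order the pairs $(t,y)$ lexicographically. Let $E_{t,y}$ be the event that $(t,y)$ is the first pair with $G_y^t>1+u$. This event is determined by the keys, the first $t-1$ rounds, and the round-$t$ messages of the sets $U_{y'}$ with $y'\le y$.

The likelihood ratio of these data, between the isolated experiment and its version with $F\sim\mathcal D_0$, is
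$$\prod_{y'\le y}G_{y'}^t\prod_{y'>y}G_{y'}^{t-1}.$$
On $E_{t,y}$ this is at most $(1+u)^PG_y^t\le e^qG_y^t$. Under $\mathcal D_0$ the keys are independent of the transcript, so (2) gives $\Pr[E_{t,y}]\le2e^{-4q}$. If none of these $rP$ events occurs, then $K^t\le e^q$ for all $t\le r$. ∎

*Proof of Theorem 4.2.* Let $\theta=\lceil(2\alpha+2)/\eta\rceil$. Then
$$(2-\eta)(\theta+1)+\alpha<2\theta-\alpha.$$
By Lemma 4.7, accurate estimates determine the value of every band.

A stage has $O(b\theta W\cdot\theta^2+P\theta W)=O(\theta^9\log^5n)$ vertices. If the claimed bound fails, then $r+1$ stages in series fit on $n$ vertices, with the remaining vertices isolated. In particular, $\theta W$, $P$ and $r+1$ are at most $n$. Accurate estimates reveal all of $p_{r+1}$. By Lemmas 4.3 and 4.8, this happens with probability at most
$$e^q2^{-b}+2n^4e^{-2q}\le3n^{-4}<1/n,$$
a contradiction. ∎

## Appendix A: Missing proofs from Section 4

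### A.1 From circuits to graphs

*Proof of Lemma 4.4.* Represent a cell by one vertex, which serves as both its port and its outlet. Represent a gate $v$ by an ordered clique on $n_v=\theta+\lambda_v+w_v$ vertices. Its first $\theta$ vertices are ports and its last $w_v$ are outlets. Represent a wire $(u,v)$ of weight $w$ by a complete bipartite graph between $w$ outlets of $u$ and all ports of $v$. Each outlet of $u$ then has at most $\lambda_u$ edges to later nodes.

Give each vertex $z$ a *demand* $d(z)$. It is $t_v$ for a cell $v$, it is $n_v-1+t_v$ for a port of a gate $v$, and it is $n_v-1$ for the other vertices of that gate. All demands are at most $n/2$. Make the unused vertices into an *anchor* clique, and let $k+1\ge3n/4$ be its size. Join each $z$ to $k-d(z)$ anchor vertices.

The anchor and the vertices of value 1 induce a subgraph of minimum degree at least $k$.

Now take any subgraph containing a vertex of value 0. Let $z$ be its first such vertex, in the topological order refined by the clique orders, and let $v$ be the node of $z$. All earlier neighbors of $z$ in the subgraph have value 1. We bound the degree of $z$ in the subgraph.

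- If $z$ is a cell, its degree is at most $(k-t_v)+(t_v-\theta-\lambda_v)+\lambda_v$.
- If $z$ is a port of a gate, its degree is at most $(k-d(z))+(n_v-1)+(t_v-\theta)$.
- If $z$ is an outlet of a gate, it has $k$ clique and anchor neighbors in the whole graph. At least $\theta+\lambda_v$ of them are missing, and it has at most $\lambda_v$ other neighbors.
- Otherwise, $z$ has $k$ neighbors in the whole graph, and at least $\theta$ of them are missing.

In every case the degree is at most $k-\theta$. ∎

### A.2 Encoding signs with a margin

A class $\mathcal F$ of real functions *$t$-shatters* a set $I$ if there are levels $(h_i)_{i\in I}$ with the following property: for every $I'\subseteq I$, some $f\in\mathcal F$ has $f(i)\ge h_i+t$ on $I'$ and $f(i)\le h_i$ on $I\setminus I'$.

**Theorem A.1** (Mendelson and Vershynin [MV03, Theorem 1]). *There are absolute constants $c,K>0$ with the following property. Let $0<t<1$, and let $\mathcal F$ be a class of functions bounded by 1 whose pairwise distances in $L_2(\mu)$ are at least $t$, for some probability measure $\mu$. Then $|\mathcal F|\le(2/t)^{Kd}$, where $d$ is the largest size of a set that $\mathcal F$ $ct$-shatters.*

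For an $N\times N$ matrix $H$, write $\bar H=[H\ H]$. Put $R=\sqrt{2N\ln(8N)}$. If $H$ has entries $\pm1$ and $a\in\{\pm1\}^N$ is uniform, Hoeffding's inequality gives
$$\Pr[\|Ha\|_\infty>R]\le1/4.\tag{3}$$

**Lemma A.2.** *There is an absolute constant $c_0>0$ with the following property. Let $N\ge16$ and $L\ge1$, and let $H\in\{\pm1\}^{N\times N}$ have least singular value at least $\sqrt N/L$. Then there is a set $I$ of at least $c_0N/\ln(2L)$ rows such that, for every $T\in\{\pm1\}^I$, some $a\in\{\pm1\}^{2N}$ satisfies*
$$c_0\sqrt N/L\le T_i(\bar Ha)_i\le2R\quad\text{for all }i\in I.$$

*Proof.* Let $\rho=20L\sqrt N$, and let $\psi$ clip each coordinate to $[-\rho,\rho]$. For uniform $a\in\{\pm1\}^N$ we have $\mathbb E(Ha)_i^4\le3N^2$. Hence
$$\mathbb E\|Ha-\psi(Ha)\|_2^2\le3N^3/\rho^2=3N^2/(400L^2).$$
By Markov's inequality and (3), at least half of all $a$ satisfy both $\|Ha-\psi(Ha)\|_2\le N/(4L)$ and $\|Ha\|_\infty\le R$.

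A Hamming ball of radius $N/4$ has at most $2^Ne^{-N/8}$ points. So we can greedily select $e^{N/8}/2$ of these vectors at pairwise distance more than $N/4$. Any two selected vectors satisfy $\|Ha-Ha'\|_2\ge N/L$, and therefore $\|\psi(Ha)-\psi(Ha')\|_2\ge N/(2L)$.

The functions $\psi(Ha)/\rho$ are thus bounded by 1 and $t$-separated under the uniform measure on $[N]$, with $t=1/(40L^2)$. By Theorem A.1, they $ct$-shatter a set $I$ of size $\Omega(N/\ln(2L))$.

Given $T$, take selected vectors $a$ and $a'$ that realize the patterns $T$ and $-T$. Clipping is monotone and 1-Lipschitz, so $T_i(Ha-Ha')_i\ge ct\rho=c\sqrt N/(2L)$ for $i\in I$. The vector $(a,-a')$ has the required properties. ∎

We apply the lemma to two matrices of order $N=4^m$.

**The majority matrix.** Index rows and columns by the vectors in $\{\pm1\}^{2m+1}$ with first coordinate 1, and let $H_1(z,x)=\operatorname{sign}\langle z,x\rangle$. This is a convolution matrix, so the characters form an orthogonal eigenbasis. For $S\subseteq\{2,\dots,2m+1\}$, the eigenvalue is $N\bigl(\widehat{\mathrm{Maj}}(S)+\widehat{\mathrm{Maj}}(S\cup\{1\})\bigr)$.

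Put $\gamma_i=\binom{2i}{i}4^{-i}$, which decreases in $i$. The Fourier coefficients of majority vanish on sets of even size. On sets of size $2i+1$, they have magnitude $\gamma_m\binom mi/\binom{2m}{2i}$ [O'D14, Theorem 5.19]. Moreover,
$$\binom mi^2\Big/\binom{2m}{2i}=\frac{\gamma_i\gamma_{m-i}}{\gamma_m}\ge\gamma_m\qquad\text{and}\qquad\binom{2m}{2i}\le4^m\gamma_m.$$
Together these give $\binom mi/\binom{2m}{2i}\ge2^{-m}$. Every eigenvalue therefore has magnitude at least $\gamma_m\sqrt N\ge\sqrt N/(2\sqrt m)$. So Lemma A.2 applies with $L=2\sqrt m$.

**The Hadamard matrix.** Let $H_2=M\otimes M$, where $M$ is the Walsh–Hadamard matrix of order $\sqrt N$. We write its indices as pairs, so that $H_2(q,y)=M(q_1,y_1)M(q_2,y_2)$. Lemma A.2 applies with $L=1$.

### A.3 The storage circuit

*Proof of Lemma 4.5.* Choose the least $N=4^m\ge16$ with $c_0\sqrt N/(2\sqrt m)\ge4\theta$. Then $N=O(\theta^2\log\theta)$, $\theta=O(\sqrt N)$ and $R\ge2\theta$. Let $I_1$ and $I_2$ be the row sets given by Lemma A.2 for $H_1$ and $H_2$, shrunk by less than half so that their sizes are powers of two. Let $B\ge1$ be the least power of two such that
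$$Q:=B|I_1||I_2|\ge512\epsilon N^2.$$
Then $B\le1+O(\epsilon\log(2m))$, and so $2^B=O(\log^{O(\epsilon)}N)$. An address consists of $\beta\in[B]$ and the ranks of two rows $z\in I_1$ and $q\in I_2$ within these sets.

**Selectors.** Given the bits of an index $q=(q_1,q_2)$, a Boolean circuit with $O(\sqrt N\log N)$ operations computes the $4\sqrt N$ *selector gates* with values $\mathbf 1[M(q_i,y_i)=e]$. Here $i\in\{1,2\}$, $y_i\in[\sqrt N]$ and $e\in\{\pm1\}$.

**Fixed lookups.** We first show that any fixed function $\phi:[N]\to\{\pm1\}$ has a robust circuit of size $O(N\log N)$.

By (3), at least three quarters of all $\phi$ satisfy $\|H_2\phi\|_\infty\le R$. Every function is a pointwise product of two such functions, so it suffices to treat these. The vector $u^*=(2R/N)H_2\phi$ satisfies $H_2u^*=2R\phi$ and $\|u^*\|_\infty=O(\log N)$. Round its coordinates to neighboring integers, independently and without bias. By Hoeffding's inequality, some outcome $u$ satisfies $\phi(q)(H_2u)_q\ge R$ for all $q$.

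For each $y$ and each $(e_1,e_2)$ with $e_1e_2=\operatorname{sign}u_y$, create $|u_y|$ cells with threshold $4\theta$. Each receives wires of weight $2\theta$ from the selectors for $(y_1,e_1)$ and $(y_2,e_2)$. On input $q$, exactly $(\|u\|_1+(H_2u)_q)/2$ of these cells have value 1. They all feed one gate with threshold $\lceil\|u\|_1/2\rceil$, whose value is therefore $\mathbf 1[\phi(q)=1]$.

The cells have load $\theta$, and $R/2\ge\theta$, so this circuit is robust. A second copy, using $-u$, gives the complementary gate. There are $O(N\log N)$ cells, and each selector has size $O(\sqrt N\log N)$. This proves the claim.

Using $O(\log N)$ such lookups, we convert the two ranks in the address into the bits of $z$ and $q$. This part has size $O(N\log^2N)$ and does not depend on $T$.

**Encoding the table.** For each $\beta\in[B]$ and $z\in I_1$, use Lemma A.2 to choose $S^{\beta,z}\in\{\pm1\}^{2N}$ with
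$$T(\beta,z,q)\,(\bar H_2S^{\beta,z})_q\ge4\theta\qquad\text{for all }q\in I_2.\tag{4}$$
Then, for each $\beta\in[B]$ and $y\in[2N]$, use it again to choose $a^{\beta,y}\in\{\pm1\}^{2N}$ with
$$4\theta\le S_y^{\beta,z}\,(\bar H_1a^{\beta,y})_z\le2R\qquad\text{for all }z\in I_1.\tag{5}$$

**Reading the table.** Let the address be $(\beta,z,q)$. Each column of $\bar H_1$ or $\bar H_2$ inherits the coordinates of the column that it copies. The circuit has three further layers.

1. *First layer.* There is a cell $(x,c)$ for each column $x$ of $\bar H_1$ and each $c\in\{\pm1\}^B$. Boolean operations compute the bits $c_\beta z_j$, for all $c$ and all $j\in[2m+1]$. Put $\omega=\theta+8N$. The cell $(x,c)$ has threshold $(m+1)\omega$. For each $j$, it receives a wire of weight $\omega$ from the gate $\mathbf 1[c_\beta z_j=x_j]$.

   Its value is $\mathbf 1[c_\beta\bar H_1(z,x)=1]$. Its load will be at most $8N$, so it is robust.

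2. *Second layer.* There is a cell $(y,e_1,e_2)$ for each column $y$ of $\bar H_2$ and each $e_1,e_2\in\{\pm1\}$. This makes $8N$ cells. For every $x$, this cell receives a wire from the first-layer cell
   $$\bigl(x,\ (e_1e_2\,a_x^{\beta',y})_{\beta'\in[B]}\bigr).$$
   These are the only wires that depend on $T$. They contribute $N+\frac12e_1e_2(\bar H_1a^{\beta,y})_z$ to its input. The cell also receives wires of weight $\omega'=\lceil R\rceil+2\theta$ from the selectors for $(y_1,e_1)$ and $(y_2,e_2)$. Its threshold is $N+2\omega'$.

   By (5), its value is 1 exactly when both selectors have value 1 and $e_1e_2S_y^{\beta,z}=1$. Otherwise its input is at least $2\theta$ below the threshold. Its load will be $\theta$, so it is robust.

3. *Output.* All second-layer cells feed one gate with threshold $N$. Its input is
   $$\#\{y:\bar H_2(q,y)S_y^{\beta,z}=1\}=N+\tfrac12(\bar H_2S^{\beta,z})_q.$$
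   By (4), the gate is robust and has value $\mathbf 1[T(\beta,z,q)=1]$.

A second copy of these layers, built for $-T$, supplies the complementary output gate. This proves property 1.

The first layer has $O(2^BN)$ cells. It is fed by $O(2^Bm)$ gates, each of size $O(N)$, which are computed by $O(2^B(B+m))$ Boolean operations. The selectors of the second layer have total size $O(N\log N)$, including their logic. Together with the lookups, the size is
$$O(2^BN\log N+N\log^2N)=O(\theta^2\log^{3+O(\epsilon)}\theta).$$
All thresholds are $O(N\log N)$. This proves property 2.

Each circuit has $2\cdot8N\cdot2N=32N^2$ table-dependent wires. Two circuits therefore differ in at most $64N^2\le Q/(8\epsilon)$ wires, which proves property 3. ∎

## References

- [AGL+24] S. Assadi, P. Ghosh, B. Loff, P. Mittal, S. Mukhopadhyay. Polynomial pass semi-streaming lower bounds for k-cores and degeneracy. arXiv:2405.14835.
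- [AM84] R. Anderson, E. Mayr. A P-complete problem and approximations to it. Technical report, Stanford University, 1984.
- [BCF+26] L. Blin, Y. Couto, C. Fernandes, P. Fraigniaud, M. Kiwi, P. Montealegre, I. Rapaport. Lower bounds for the distributed computation of degeneracy and k-core. arXiv:2611.21511.
- [CP26] X. Chen, P. Peng. The power of interaction in locally edge-private subgraph counting. arXiv:2611.05038.
- [DFH+15] C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold, A. Roth. Generalization in adaptive data analysis and holdout reuse. NeurIPS 2015.
- [DHL+25] L. Dhulipala, M. Henzinger, G. Li, Q. Liu, A. R. Sricharan, L. Zhu. Near-optimal differentially private graph algorithms via the multidimensional AboveThreshold mechanism. arXiv:2508.02182.
- [DLL23] L. Dhulipala, G. Li, Q. Liu. Near-optimal differentially private k-core decomposition. arXiv:2312.07706.
- [DLR+22] L. Dhulipala, Q. Liu, S. Raskhodnikova, J. Shi, J. Shun, S. Yu. Differential privacy from locally adjustable graph algorithms. FOCS 2022.
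- [DR14] C. Dwork, A. Roth. *The Algorithmic Foundations of Differential Privacy*. 2014.
- [ELRS23] T. Eden, Q. Liu, S. Raskhodnikova, A. Smith. Triangle counting with local edge differential privacy. ICALP 2023.
- [HSZ24] M. Henzinger, A. R. Sricharan, L. Zhu. Tighter bounds for local differentially private core decomposition and densest subgraph. arXiv:2402.18020.
- [JMNR19] M. Joseph, J. Mao, S. Neel, A. Roth. The role of interactivity in local differential privacy. FOCS 2019.
- [JMR20] M. Joseph, J. Mao, A. Roth. Exponential separations in local differential privacy. SODA 2020.
- [Mau92] U. Maurer. Conditionally-perfect secrecy and a provably-secure randomized cipher. *Journal of Cryptology* 5, 1992.
- [MMP+10] A. McGregor, I. Mironov, T. Pitassi, O. Reingold, K. Talwar, S. Vadhan. The limits of two-party differential privacy. FOCS 2010.
- [MV03] S. Mendelson, R. Vershynin. Entropy and the combinatorial dimension. *Inventiones Mathematicae* 152, 2003.
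- [NW93] N. Nisan, A. Wigderson. Rounds in communication complexity revisited. *SIAM Journal on Computing* 22, 1993.
- [O'D14] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
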